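\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{A short proof of the bispectrality of the biorthogonal rational functions of Hahn type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational functions of Hahn type are biorthogonal, and their bispectrality is governed by three difference operators $X,Y,Z$ which are tridiagonal in three bases and generate a quadratic algebra. We give a short self-contained proof of this result of Tsujimoto, Vinet and Zhedanov. The tridiagonal actions on the rational functions, with all their coefficients, are read off from the interpolation of a polynomial of degree one and a reflection of the degree. Biorthogonality follows from Vandermonde's convolution, the only summation formula used.
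\end{abstract}

\maketitle

\section{Introduction}

Biorthogonal rational functions \cite{W}, \cite{IM} are tied to generalized eigenvalue problems (GEVPs) for pairs of tridiagonal matrices \cite{Z}. They are called bispectral when they solve one such problem in the variable and another in the degree. For the ${}_3F_2$ functions of Hahn type, Tsujimoto, Vinet and Zhedanov \cite{TVZ} showed that both problems come from one triplet of difference operators, and they found the quadratic algebra that this triplet generates. This paper gives a simpler proof of their result.

In \cite{TVZ} the tridiagonal actions on the rational functions are attributed to contiguity relations of the ${}_3F_2$ series, and the algebra to a direct computation. The argument given there for biorthogonality was corrected in \cite{BGVZ} by means of adjoint operators. Later treatments obtain the functions as overlaps between bases of a module over the meta Hahn algebra \cite{VZ}, \cite{TVZ2}, \cite{LV}, or over a Leonard trio \cite{LT}. The shortest that we know is due to Cramp\'e, Labriet, Morey and Vinet \cite{CLMV}. It sets up an auxiliary difference realization with two eigenbases, computes the connection coefficients in both directions through a third basis, and states four tridiagonal actions that are left to be checked. These are then transferred to the rational functions.

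We work with the defining series itself and need no overlaps, dual bases or hypergeometric transformations. Two observations replace them. First, on the grid the series makes sense for any real degree $\nu$ and is invariant under $\nu\mapsto N-\beta-\nu$. A single lowering relation, which amounts to interpolating a linear polynomial, is therefore also a raising relation. The two together produce the recurrence coefficients, so that these need not be known beforehand. Second, the terms of the series and those of its biorthogonal partner have a Hankel Gram matrix. This reduces biorthogonality to the symmetry of one explicit expression.

Several ingredients are borrowed. The basis $\varphi_k$ and the factorization $Y=X\cY$ come from \cite{TVZ}. A differential model, and the deduction of the quadratic relations from the commutators of $\cY$, are due to Vinet and Zhedanov \cite{VZ}. In such a model our lowering relation is the classical one for Jacobi polynomials \cite[\S4.5]{Sz}; see \cite{K} for its relation to three-term recurrences. What is offered here is the direct route from these ingredients to the full theorem. Nothing is assumed from the papers just cited.

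Section 2 introduces the operators and states the theorem. Section 3 solves the GEVP for $X$ and $Y$, and Section 4 proves biorthogonality. The tridiagonal actions are derived in Section 5 and turned into the bispectral equations in Section 6. The algebra is obtained in Section 7, and Section 8 concludes.

\section{The triplet of operators and the result}

Fix an integer $N\ge0$ and real numbers $\alpha,\beta$, and put
\[
\gamma=N-\beta,\qquad \lambda_\nu=\nu(\gamma-\nu).
\]
We assume that $\alpha$, $\beta$ and $\alpha-\beta$ are not integers. The identities below are rational in $\alpha$ and $\beta$, so they persist wherever their terms are defined. With $T^{\pm}f(x)=f(x\pm1)$, let
\begin{equation}\label{XYZ}
\begin{gathered}
X=x-\alpha-xT^-,\qquad Z=(\alpha-x)^{-1}X=\frac{x}{x-\alpha}\,T^--1,\\
Y=(x-\alpha)\bigl[(x-N)(x+1-\alpha)(T^+-1)+x(x-\alpha-\gamma)(T^--1)\bigr].
\end{gathered}
\end{equation}
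These operators act on rational functions. The coefficients of $T^-$ vanish at $x=0$ and that of $T^+$ vanishes at $x=N$. Hence they also act on the space $M_N$ of functions on $\{0,\dots,N\}$, and they are tridiagonal in its basis $e_k(x)=\delta_{kx}$.

Write $(a)_k=a(a+1)\cdots(a+k-1)$ and
\[
\varphi_k(x)=\varphi_k(x;\alpha)=\frac{(-x)_k}{(\alpha-x)_k},\qquad k\ge0.
\]
Since $\varphi_k$ vanishes at $0,\dots,k-1$ but not at $k$, these functions are linearly independent. Those with $k\le N$ form a basis of $M_N$, and the others are zero in $M_N$. For real $\nu$ and $0\le n\le N$ set
\begin{equation}\label{F}
F_\nu=\sum_{k=0}^N f_k(\nu)\varphi_k,\qquad
f_k(\nu)=\frac{(-\nu)_k(\nu-\gamma)_k}{k!\,(-N)_k},\qquad
U_n=\kappa_nF_n,\qquad \kappa_n=\frac{(-1)^n(-N)_n}{(\beta+1)_n}.
\end{equation}
Thus
\[
U_n(x;\alpha)=\kappa_n\;{}_3F_2\left({-x,\,-n,\,\beta+n-N\atop -N,\,\alpha-x};1\right)
\]
are the rational functions of Hahn type. We put $U_{N+1}=0$, in agreement with $\kappa_{N+1}=0$. Terms with index $-1$ always carry a zero coefficient. The partner functions and the weight are
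\begin{gather*}
V_n(x)=U_n(N-x;\beta+2-\alpha),\\
w_x=\frac{(\beta-\alpha-N+2)_N}{(\beta-N+1)_N}\,\frac{(-N)_x(1-\alpha)_x}{x!\,(\beta-\alpha-N+2)_x}
=\binom{\alpha-1}{x}\binom{\beta+1-\alpha}{N-x}\bigg/\binom{\beta}{N}.
\end{gather*}
Finally, let
\[
a_n=-\frac{(\beta+n+1)(\gamma-n)}{(\gamma-2n)(\gamma-2n-1)},\qquad
c_n=-\frac{n(N+1-n)}{(\gamma-2n)(\gamma-2n+1)} .
\]
The following statement collects the results of \cite{TVZ} on these functions and operators.

\begin{theorem}\label{main}
The following hold in $M_N$.

\smallskip\noindent
{\rm(a)} The operators $X,Y,Z$ are tridiagonal in the basis $\varphi_k$:
\begin{equation}\label{phi}
\begin{gathered}
Z\varphi_k=\varphi_{k+1}-\varphi_k,\qquad X\varphi_k=(k-\alpha)\varphi_k-k\varphi_{k+1},\\
Y=X\cY,\qquad\text{where}\quad \cY\varphi_k=\lambda_k\varphi_k+k(k-N-1)\varphi_{k-1}.
\end{gathered}
\end{equation}

\noindent
{\rm(b)} The functions $U_0,\dots,U_N$ form a basis, and
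\begin{equation}\label{shift}
YU_n=\lambda_nXU_n,\qquad XU_n=-\alpha\,U_n(x;\alpha+1),\qquad ZU_n=\frac{\alpha}{x-\alpha}\,U_n(x;\alpha+1).
\end{equation}

\noindent
{\rm(c)} One has $\sum_{x=0}^Nw_x=1$, and $\sum_{x=0}^Nw_xU_n(x)V_m(x)=0$ for $n\ne m$.

\smallskip\noindent
{\rm(d)} The operators $X,Y,Z$ are tridiagonal in the basis $U_n$: one has $YU_n=\lambda_nXU_n$ and
\begin{align}
ZU_n&=a_n(U_{n+1}-U_n)+c_n(U_{n-1}-U_n),\label{ZU}\\
XU_n&=-\alpha U_n-na_n(U_{n+1}-U_n)-(\gamma-n)c_n(U_{n-1}-U_n).\label{XU}
\end{align}

\noindent
{\rm(e)} The GEVPs for the pairs $(X,Y)$ and $(X,Z)$ are a second-order difference equation in $x$ and a three-term recurrence relation in $n$, namely \eqref{diff} and \eqref{rec} below.

\smallskip\noindent
{\rm(f)} With $\{X,Z\}=XZ+ZX$ and
\[
\xi_0=\alpha(\alpha-\beta),\quad \xi_1=\gamma,\quad \xi_2=1+\alpha(\gamma+1),\quad \xi_3=\gamma+\alpha(\gamma+1),\quad \xi_4=4\alpha-2\beta-1,
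\]
the operators satisfy
\begin{align}
[Z,X]&=Z^2+Z,\label{ZX}\\
[X,Y]&=\xi_1(X^2+Z^2)+\{X,Z\}+\{Y,Z\}+\xi_2X+\xi_3Z+Y+\xi_0,\label{XY}\\
[Y,Z]&=3X^2+Z^2+\xi_1\{X,Z\}+\xi_4X+\xi_2Z+\xi_0.\label{YZ}
\end{align}
The Casimir operator
\begin{align*}
Q={}&\tfrac12\{Y,Z^2+Z\}+X^3+\xi_1Z^3+\tfrac{\xi_1}{2}\{X^2,Z\}+2\{X,Z^2\}+\tfrac{\xi_4}{2}X^2\\
&+\tfrac{\xi_1+\xi_3+\xi_4}{2}Z^2+\tfrac{\xi_2+3}{2}\{X,Z\}+\bigl(\xi_0+\tfrac12\bigr)X+\bigl(\xi_0+\tfrac{\xi_4}{2}\bigr)Z
\end{align*}
is the scalar $\alpha(\beta-\alpha)/2$.
\end{theorem}

\section{The rational functions and their generalized eigenvalue problem}

We prove (a) and (b). The formulas \eqref{phi} will be obtained as identities of rational functions, for all $k\ge0$. It is convenient to write
\[
\theta=X+\alpha=x(1-T^-).
\]
Removing the first or the last factor of each Pochhammer symbol gives
\begin{equation}\label{two}
\varphi_{k+1}(x)=\frac{x}{x-\alpha}\,\varphi_k(x-1)=\frac{x-k}{x-\alpha-k}\,\varphi_k(x).
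\end{equation}
The first equality says that $(Z+1)\varphi_k=\varphi_{k+1}$. The second then says that $(x-\alpha-k)Z\varphi_k=\alpha\varphi_k$. As $X=(\alpha-x)Z$, this can be read in two ways:
\begin{equation}\label{theta}
\theta\varphi_k=-kZ\varphi_k,\qquad
X\varphi_k=-\alpha\,\frac{\alpha-x}{\alpha-x+k}\,\varphi_k=-\alpha\,\varphi_k(x;\alpha+1).
\end{equation}
This settles $X$ and $Z$. Clearly $Y\varphi_0=0$. For $k\ge1$, the first formula in \eqref{theta} and the equality $Z\varphi_k=(Z+1)Z\varphi_{k-1}$ give
\[
x(T^--1)\varphi_k=kZ\varphi_k=\frac{kx}{x-\alpha}\,T^-Z\varphi_{k-1},
\qquad\text{hence}\qquad
(x+1-\alpha)(T^+-1)\varphi_k=-kZ\varphi_{k-1}.
\]
Inserting these two differences in \eqref{XYZ}, we get
\[
Y\varphi_k=k\bigl[(x-N)X\varphi_{k-1}-(x-\alpha-\gamma)X\varphi_k\bigr].
\]
By \eqref{theta} and by \eqref{two} at $\alpha+1$, the expression $(x-k+1)X\varphi_{k-1}-(x-\alpha-k)X\varphi_k$ is zero. Subtracting it inside the bracket removes $x$ and leaves $Y\varphi_k=X\cY\varphi_k$. This proves (a).

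The coefficient $f_k(n)$ is zero for $k>n$ and nonzero for $k=n$, so the $U_n$ form a basis. Moreover, for $k<N$,
\[
(k+1)(k-N)f_{k+1}(n)=(k-n)(k+n-\gamma)f_k(n)=(\lambda_n-\lambda_k)f_k(n).
\]
This says that $\cY U_n=\lambda_nU_n$, and so $YU_n=\lambda_nXU_n$. The other formulas in \eqref{shift} follow from \eqref{theta}, because $\kappa_nf_k(n)$ does not depend on $\alpha$. This proves (b).

\section{Biorthogonality}

Binomial coefficients with a negative lower index are taken to be zero. For integers $x\ge0$ we have $\binom{\alpha-1}{x}\frac{x}{x-\alpha}=-\binom{\alpha-1}{x-1}$, so iterating the first equality in \eqref{two} gives
\[
\binom{\alpha-1}{x}\varphi_j(x;\alpha)=(-1)^j\binom{\alpha-1}{x-j}.
\]
Use this once as it stands and once with $(x,\alpha)$ replaced by $(N-x,\beta+2-\alpha)$. Vandermonde's convolution $\sum_i\binom ai\binom b{l-i}=\binom{a+b}l$ then yields
\[
\sum_{x=0}^Nw_x\,\varphi_j(x;\alpha)\,\varphi_k(N-x;\beta+2-\alpha)=m_{j+k},
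\qquad m_s=(-1)^s\binom{\beta}{N-s}\bigg/\binom{\beta}{N}.
\]
In particular $\sum_xw_x=m_0=1$. Define a symmetric bilinear form on $M_N$ by $\langle\varphi_j,\varphi_k\rangle=m_{j+k}$. The coefficients in \eqref{F} are free of $\alpha$, so the sum in (c) equals $\langle U_n,U_m\rangle$.

Since $(\gamma-s)m_s=(N+1-s)m_{s-1}$, we find, with $s=j+k$,
\[
\langle\cY\varphi_j,\varphi_k\rangle=j\bigl[(\gamma-j)m_s-(N+1-j)m_{s-1}\bigr]=jk\,(m_s-m_{s-1}).
\]
This is symmetric in $j$ and $k$. Thus $\cY$ is symmetric for the form, and $(\lambda_n-\lambda_m)\langle U_n,U_m\rangle=0$. As $\lambda_n-\lambda_m=(n-m)(\gamma-n-m)\ne0$ for $n\ne m$, part (c) follows.

\section{Tridiagonal actions on the rational functions}

Part (d) rests on one relation, in which the degree need not be an integer.

\begin{lemma}\label{ladder}
For every real $\nu$ we have, in $M_N$,
\begin{equation}\label{low}
(\gamma+1-2\nu)(\theta+\nu Z)F_\nu=\nu\bigl[(\beta+\nu)F_{\nu-1}-(N+1-\nu)F_\nu\bigr].
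\end{equation}
\end{lemma}

\begin{proof}
By \eqref{theta}, $(\theta+\nu Z)\varphi_k=(k-\nu)(\varphi_k-\varphi_{k+1})$. The coefficient of $\varphi_0$ is $-\nu(\gamma+1-2\nu)$ on both sides of \eqref{low}. For $1\le k\le N$ put
\[
\rho=\frac{(1-\nu)_{k-1}(\nu-\gamma)_{k-1}}{k!\,(-N)_k},\qquad p=k-\nu,\qquad q=k+\nu-\gamma-1,\qquad r=k(k-1-N)-pq.
\]
The coefficients of $\varphi_k$ in $F_\nu$, $F_{\nu-1}$ and $(\theta+\nu Z)F_\nu$ are, respectively,
\[
-\nu q\rho,\qquad (\nu-\gamma-1)p\rho,\qquad pf_k(\nu)-(k-1-\nu)f_{k-1}(\nu)=\nu r\rho .
\]
The terms $k^2$ cancel in $r$, so $r$ has degree at most one in $k$. Interpolating it at the zeros of $q$ and $p$, where it reduces to $k(k-1-N)$, gives
\[
(p-q)\,r=p\cdot r|_{q=0}-q\cdot r|_{p=0}=(\beta+\nu)(\nu-\gamma-1)\,p+\nu(N+1-\nu)\,q .
\]
Here $p-q=\gamma+1-2\nu$, and multiplying by $\nu\rho$ completes the proof.
\end{proof}

The definition \eqref{F} shows that $F_{\gamma-\nu}=F_\nu$. At $\nu=\gamma-n$, the functions $F_\nu$ and $F_{\nu-1}$ are therefore $F_n$ and $F_{n+1}$, so the lowering relation raises the degree. Take $\nu=n$ and then $\nu=\gamma-n$ in \eqref{low}, multiply by $\kappa_n$, and use $(\beta+n+1)\kappa_{n+1}=(N-n)\kappa_n$. The results are
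\begin{align}
(\theta+nZ)U_n&=-(\gamma-2n)\,c_n\,(U_{n-1}-U_n),\label{down}\\
(\theta+(\gamma-n)Z)U_n&=(\gamma-2n)\,a_n\,(U_{n+1}-U_n).\label{up}
\end{align}
The case $n=N$ needs no separate treatment, since $F_{N+1}$ comes with the factor $N-n$. Subtracting \eqref{down} from \eqref{up} gives \eqref{ZU}, and substituting this in \eqref{down} gives \eqref{XU}. This proves (d).

\begin{remark}
The diagonal entries appear in \cite{TVZ} in partial fractions:
\begin{align*}
-a_n-c_n&=\frac{(n+1)(\beta+n+1)}{\gamma-2n-1}-\frac{n(\beta+n)}{\gamma-2n+1},\\
-\alpha+na_n+(\gamma-n)c_n&=-\alpha-n-\frac{n(n+1)(\beta+n+1)}{\gamma-2n-1}+\frac{n(n-1)(\beta+n)}{\gamma-2n+1}.
\end{align*}
\end{remark}

\begin{remark}
The normalizations come at no extra cost. Both sides of \eqref{down} lie in the span of $\varphi_0,\dots,\varphi_n$, so it is an identity of rational functions. Its left side vanishes at infinity, where every $\varphi_k$ equals $1$. Hence $U_n(\infty)=U_0=1$. Also, $Z$ is symmetric for the form of Section 4, so $h_n=\langle U_n,U_n\rangle$ satisfies $a_{n-1}h_n=c_nh_{n-1}$. This recovers the norms found in \cite{BGVZ}:
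\[
\sum_{x=0}^Nw_xU_n(x)V_n(x)=\frac{\gamma}{\gamma-2n}\,\frac{n!\,(-N)_n}{(\beta+1)_n(-\gamma)_n}\ne0 .
\]
\end{remark}

\section{Bispectrality}

Part (e) only requires writing out what has been proved.

\subsection{Difference equation}
By \eqref{XYZ}, the GEVP $YU_n=\lambda_nXU_n$ reads
\begin{multline}\label{diff}
(x-N)(x+1-\alpha)\bigl[U_n(x+1)-U_n(x)\bigr]+x(x-\alpha-\gamma)\bigl[U_n(x-1)-U_n(x)\bigr]\\
=\lambda_n\Bigl[U_n(x)-\frac{x}{x-\alpha}\,U_n(x-1)\Bigr].
\end{multline}

\subsection{Recurrence relation}
By \eqref{ZU} and \eqref{XU}, the GEVP $XU_n=(\alpha-x)ZU_n$ reads
\begin{equation}\label{rec}
(x-\alpha-n)\,a_n\,(U_{n+1}-U_n)+(x-\alpha-\gamma+n)\,c_n\,(U_{n-1}-U_n)=\alpha\,U_n .
\end{equation}
For $n<N$, the formulas \eqref{ZU} and \eqref{XU} involve only $\varphi_0,\dots,\varphi_N$, so \eqref{rec} holds off the grid as well.

\section{The quadratic algebra}

It is enough to prove (f) on the span of all the $\varphi_k$, since restriction to the grid maps this span onto $M_N$ and commutes with $X,Y,Z$. Identify $\varphi_k$ with the monomial $t^k$, and put $\partial=d/dt$, $B=Z^2+Z$ and $E=2Z+1$. Then \eqref{phi} becomes
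\[
Z=t-1,\qquad \theta=-B\partial,\qquad \cY=-B\partial^2+\bigl((\gamma-1)Z-\beta-1\bigr)\partial .
\]
For any polynomial $g$, the Leibniz rule gives
\begin{equation}\label{rule}
X\,g(Z)=g(Z)\,X-B\,g'(Z),
\end{equation}
which contains \eqref{ZX}. With $\delta=2\alpha-\beta$ and $\epsilon=\alpha(\gamma+1)$, it also gives
\begin{align}
K&:=[\cY,Z]=2X+(\gamma-1)Z+\delta-1,\label{K}\\
S&:=-B\cY=\theta^2+\bigl((\gamma+1)Z-\beta\bigr)\theta=X^2+(\gamma+1)ZX+\delta X+\epsilon Z+\xi_0.\label{S}
\end{align}
Commute $X$ with the first two expressions for $S$. This yields $BE\cY-B[X,\cY]=-(\gamma+1)B\theta$, that is, $[X,\cY]=E\cY+(\gamma+1)\theta$. Since $Y=X\cY$, we obtain
\begin{align*}
[Y,Z]&=XK+S,\\
[X,Y]&=XE\cY+(\gamma+1)X\theta=EY+2S+(\gamma+1)X\theta\\
&=\{Y,Z\}+Y+S-XK+(\gamma+1)X^2+\epsilon X .
\end{align*}
The last step uses $2ZY=\{Y,Z\}-[Y,Z]$. By \eqref{K} and \eqref{S}, together with $2ZX=\{X,Z\}+B$ and $2XZ=\{X,Z\}-B$,
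\begin{align*}
S+XK&=3X^2+\gamma\{X,Z\}+B+(2\delta-1)X+\epsilon Z+\xi_0,\\
S-XK&=-X^2+\{X,Z\}+\gamma B+X+\epsilon Z+\xi_0 .
\end{align*}
As $\xi_2=\epsilon+1$, $\xi_3=\epsilon+\gamma$ and $\xi_4=2\delta-1$, this proves \eqref{XY} and \eqref{YZ}.

It remains to evaluate $Q$. We move all powers of $X$ to the right by \eqref{rule}, which gives
\[
\{X,Z\}=2ZX-B,\qquad \{X,Z^2\}=2Z^2X-2ZB,\qquad \{X^2,Z\}=2ZX^2-2BX+BE .
\]
The terms of $Q$ that do not contain $Y$ thus add up to
\begin{align*}
G={}&X^3+\bigl(\gamma Z+\delta-\tfrac12\bigr)X^2+\bigl((4-\gamma)B+\epsilon Z+\xi_0+\tfrac12\bigr)X\\
&+\bigl((2\gamma-4)Z+\delta+\tfrac{\gamma-5}{2}\bigr)B+\bigl(\xi_0-\tfrac{\epsilon}{2}\bigr)Z .
\end{align*}
Next, $[\cY,B]=\{K,Z\}+K=EK-2B$. Hence $YB=X(EK-2B-S)$, while $BY=(X+E)B\cY=-(X+E)S$. Ordering in the same way, with $E^2=4B+1$, we find
\[
\tfrac12\{Y,B\}=-\bigl(X+\tfrac12E\bigr)S+\tfrac12(EX-2B)K-B(X-E)=-G-\tfrac12\xi_0 .
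\]
Therefore $Q=-\xi_0/2=\alpha(\beta-\alpha)/2$, and Theorem \ref{main} is proved. \qed

\section{Conclusion}

The difference equation, the recurrence relation and the biorthogonality of the rational functions of Hahn type have all been read from the coefficients of their defining series. The recurrence relation is the linear dependence of three polynomials of degree at most one, used at the two degrees $n$ and $\gamma-n$ that share the eigenvalue $\lambda_n$. Biorthogonality is the symmetry of $jk(m_{j+k}-m_{j+k-1})$ in $j$ and $k$.

We have dealt with the operators \eqref{XYZ} themselves. For the abstract algebra with free structure constants, its potential and its representations, we refer to \cite{TVZ} and \cite{VZ}. The eigenvalues of the $q$-Hahn functions \cite{BGVZ} have the same reflection symmetry, and it would be natural to try the present argument in that case.

\end{document}
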